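\documentclass[10pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\G}{\Gamma}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\begin{document}

\begin{center}
{\Large\textbf{Chiral, orientable reflexible and non-orientable\\[0.5ex] rotary maps from a single recurrence}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of a theorem of Hubard, Poto\v{c}nik and \v{S}parl: if $m\ge3$ is odd and $n$ is a positive multiple of $m$ not divisible by $4$, then the graph $C_n[mK_1]$ has a chiral, an orientable reflexible and a non-orientable reflexible polytopal embedding, of types $\{mn,2m\}$, $\{n,2m\}$ and $\{2n,2m\}$. All three come from one construction, in which the faces are the solutions of $x_{i-1}-\lambda x_i+x_{i+1}=\pm1$ over $\ZZ_m$.
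\end{abstract}

\section{Introduction}

A {\em map} is a cellular embedding of a finite connected graph, its {\em skeleton}, in a closed surface. It is {\em polytopal} if its faces are bounded by cycles and the two sides of each edge belong to different faces. Its {\em automorphisms} are the automorphisms of the skeleton induced by homeomorphisms of the surface. A map is {\em rotary} if it admits a one-step rotation about each vertex and about each face. Such a map is face-transitive, and it has {\em type} $\{p,q\}$ if its faces have length $p$ and its vertices have valence $q$. A rotary map is {\em reflexible} if some automorphism acts on a face as a reflection, and {\em chiral} if it is orientable and not reflexible.

Wilson \cite{Wil} raised the following question, and noted that $K_{3,3,3}$ is an example.

\begin{question}
Can a chiral map, an orientable reflexible map and a non-orientable reflexible map all have the same skeleton?
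\end{question}

The first infinite family of examples is due to Hubard, Poto\v{c}nik and \v{S}parl \cite[Theorem 1.2]{HPS}. It consists of lexicographic products $C_n[mK_1]$, in which $n$ independent sets of size $m$ are arranged in a circle and consecutive sets are completely joined. Our aim is a simpler proof of their result.

\begin{theorem}
\label{the:main}
Suppose that $n=sm$, where $m\ge3$ is odd and $s$ is a positive integer with $4\nmid s$. Then there are three polytopal maps with skeleton $C_n[mK_1]$ such that
\begin{itemize}
\item the first is chiral, with type $\{mn,2m\}$ and genus $1+m(n\frac{m-1}{2}-1)$;
\item the second is orientable and reflexible, with type $\{n,2m\}$ and genus $1+m(n\frac{m-1}{2}-m)$;
\item the third is non-orientable and reflexible, with type $\{2n,2m\}$ and genus $2+m(n(m-1)-m)$.
\end{itemize}
\end{theorem}

The proof in \cite{HPS} rests on a criterion for two graph automorphisms to define a rotary map. It is applied to five pairs of elements of $S_m\wr D_n$, one of them obtained by Petrie duality, and each application requires the order of the generated group. We instead describe all the faces at once by a linear recurrence. The symmetries of the map are then the evident symmetries of the recurrence, one argument shows that all the maps are rotary, and no group has to be determined.

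The maps themselves are not claimed to be new, and our parameters are closely tied to \cite{HPS}. The exponents in the squares of the vertex rotations there solve our homogeneous recurrences, and the face rotations there contain the two twists used below. Describing two classes of faces by two values of a linear form is familiar from the regular triangular embedding of $K_{m,m,m}$, which is a biembedding of cyclic Latin squares (see \cite{GGK}). Further rotary embeddings of graphs $C_n[mK_1]$ appear in \cite{Wil}. The case where $m$ is an odd prime not dividing $n$, which is disjoint from ours, is treated by Ding, Guo and Liu \cite{DGL} through representations of dihedral groups.

\section{Maps arising from cycle double covers}
\label{sec:maps}

We first recall the standard way of assembling a map from its faces. Let $\G$ be a finite connected simple graph and let $\cC$ be a {\em cycle double cover} of $\G$, that is, a set of cycles with exactly two members through each edge. A {\em corner} at a vertex $v$ is the pair of neighbours of $v$ on a member of $\cC$. The corners at $v$ are the edges of a graph on the neighbourhood of $v$, the {\em vertex figure} at $v$.

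\begin{lemma}
\label{lem:glue}
If every vertex figure is a cycle, then $\cC$ is the set of face boundaries of a polytopal map with skeleton $\G$. The automorphisms of this map are the automorphisms of $\G$ that preserve $\cC$.
\end{lemma}

\begin{proof}
Attach a disk along each member of $\cC$. Two half-disks meet at an interior point of an edge. At a vertex there is one sector for each corner, and these sectors close up into a single disk because the vertex figure is a cycle. We thus obtain a closed surface and a polytopal map on it. An automorphism of the map preserves $\cC$, and an automorphism of $\G$ preserving $\cC$ extends radially over the disks.
\end{proof}

We identify each face with its boundary. The surface is orientable if the faces can be directed so that each edge is traversed once in each direction. On an orientable surface, an automorphism that rotates a face preserves the orientation, while one that fixes a vertex and reflects its vertex figure reverses it.

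\section{The graphs $C_n[mK_1]$ and their embeddings}
\label{sec:graphs}

Let $m$, $s$ and $n$ be as in Theorem~\ref{the:main}. Note that $2$ is invertible in $\ZZ_m$. Choose $\lambda\in\ZZ_m$, a permutation $T$ of $\ZZ\times\ZZ_m$ and an integer $p$ from one row of the following table. The rows will give the chiral, the orientable reflexible and the non-orientable map, respectively.
\[
\begin{array}{c|c|c|c}
\text{case} & \lambda & (i,a)T & p\\ \hline
\text{(C)} & 2 & (i+n,\,a+1) & mn\\
\text{(O)} & 2 & (i+n,\,a) & n\\
\text{(N)} & -2 \text{ for $n$ odd},\quad 0 \text{ for } n\equiv2 \ (\mathrm{mod}\ 4) & (i+n,\,-a) & 2n
\end{array}
\]
Write $[i,a]$ for the $\langle T\rangle$-orbit of $(i,a)$. Let $\G$ be the graph on these orbits in which $[i,a]$ is adjacent to $[i+1,b]$ for all $i,a,b$. Every orbit has a unique representative with $0\le i<n$, so $\G\cong C_n[mK_1]$ in each case.

Consider the following recurrence for sequences $x=(x_i)_{i\in\ZZ}$ in $\ZZ_m$:
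\begin{equation}
\label{eq:rec}
x_{i-1}-\lambda x_i+x_{i+1}=\varepsilon\qquad\text{for all } i\in\ZZ.
\end{equation}
For a given constant $\varepsilon$, any two consecutive terms extend to a unique solution. We call a solution with $\varepsilon=\pm1$ a {\em track of sign $\varepsilon$}, and denote the set of solutions with $\varepsilon=0$ by $H$. The tracks of sign $\varepsilon$ are the sequences $h+\varepsilon f$ with $h\in H$, where $H$ and $f$ are as follows:
\[
\begin{array}{c|c|c}
\lambda & \text{members of $H$}\ \ (\alpha,\beta\in\ZZ_m) & f_i\\ \hline
2 & h_i=\alpha+\beta i & i^2/2\\
-2 & h_i=(-1)^i(\alpha+\beta i) & 1/4\\
0 & \ldots,\alpha,\beta,-\alpha,-\beta,\alpha,\beta,\ldots & 1/2
\end{array}
\]
Since $m$ divides $n$, we have $f_{i+n}=f_i=f_{-i}$, and every $h\in H$ satisfies
\begin{equation}
\label{eq:period}
h_{i+n}=h_i\ \text{ in cases (C) and (O)},\qquad h_{i+n}=-h_i\ \text{ in case (N)}.
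\end{equation}
Identify a track $x$ with the set $\{(i,x_i):i\in\ZZ\}$. Then $T$ permutes the tracks, since \eqref{eq:period} gives
\begin{equation}
\label{eq:T}
(h+\varepsilon f)T=
\begin{cases}
h+1+\varepsilon f & \text{in case (C)},\\
h+\varepsilon f & \text{in case (O)},\\
h-\varepsilon f & \text{in case (N)}.
\end{cases}
\end{equation}
For a track $x$, let $F_x$ be the subgraph of $\G$ traced by the walk $([i,x_i])_{i\in\ZZ}$. Let $\cC$ be the set of all these subgraphs.

\begin{lemma}
\label{lem:cycles}
Each $F_x$ is a cycle of length $p$. Given $i$ and $a$, each member of $\cC$ through $[i,a]$ equals $F_x$ for exactly one track $x$ with $x_i=a$.
\end{lemma}

\begin{proof}
We have $[i,x_i]=[j,x_j]$ if and only if $j=i+kn$ for some $k$ and the tracks $xT^k$ and $x$ agree at $j$. By \eqref{eq:T}, their difference in the three cases is the constant $k$, $0$ or $((-1)^k-1)\varepsilon f_0$. It vanishes exactly when $p$ divides $kn$, which proves the first claim.

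If $F_y$ passes through $[i,a]$, then some track $x=yT^k$ contains $(i,a)$, and $F_x=F_y$. As $n\ge3$, the two neighbours of $[i,a]$ on this cycle determine $x_{i-1}$ and $x_{i+1}$. By \eqref{eq:rec} they determine the sign of $x$, and hence $x$ itself.
\end{proof}

\begin{lemma}
\label{lem:sym}
For all $\delta=\pm1$, $k\in\ZZ$ and $h\in H$, the rule $[i,a]\mapsto[\delta i+k,\ \delta a+h_i]$ defines an automorphism of $\G$ that preserves $\cC$. These automorphisms act transitively on the vertices.
\end{lemma}

\begin{proof}
The permutations
\[
(i,a)\mapsto(i+k,a),\qquad (i,a)\mapsto(i,a+h_i),\qquad (i,a)\mapsto(-i,-a)
\]
send tracks to tracks, by \eqref{eq:rec}. The first commutes with $T$, as does the second by \eqref{eq:period}, and the third conjugates $T$ to $T^{-1}$. Hence they and their composites induce automorphisms of $\G$ preserving $\cC$. Finally, $[0,0]$ is sent to $[k,h_0]$, which can be any vertex.
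\end{proof}

\begin{proposition}
\label{pro:rotary}
The members of $\cC$ are the faces of a polytopal rotary map $\cM$ of type $\{p,2m\}$ with skeleton $\G$. In cases {\rm(C)} and {\rm(O)} this map is orientable.
\end{proposition}

\begin{proof}
There is exactly one track of each sign with $x_i=a$ and $x_{i+1}=b$. By Lemma~\ref{lem:cycles}, the edge joining $[i,a]$ to $[i+1,b]$ therefore lies on exactly two members of $\cC$.

By Lemma~\ref{lem:cycles} and \eqref{eq:rec}, the corners at $v=[0,0]$ are the pairs
\begin{equation}
\label{eq:corner}
\{[-1,a],[1,b]\}\quad\text{with}\quad a+b=\pm1.
\end{equation}
Take $h\in H$ with $h_0=0$ and $h_1=1$, so that $h_{-1}=-1$. The automorphism $\sigma_2\colon[i,a]\mapsto[-i,h_i-a]$ from Lemma~\ref{lem:sym} fixes $v$ and acts on its neighbours by
\[
[1,b]\mapsto[-1,1-b],\qquad [-1,a]\mapsto[1,-1-a].
\]
Thus the corners at $v$ are precisely the pairs $\{u,u\sigma_2\}$ with $u$ adjacent to $v$. Since $[1,b]\sigma_2^2=[1,b-2]$ and $m$ is odd, $\sigma_2$ permutes the $2m$ neighbours in a single cycle. So the vertex figure at $v$ is a cycle, which $\sigma_2$ rotates by one step. By Lemma~\ref{lem:sym}, every vertex has such a vertex figure and such a rotation, and Lemma~\ref{lem:glue} yields the map $\cM$.

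For any track $x$, the sequence $(x_{i+1}-x_i)$ belongs to $H$. Hence
\begin{equation}
\label{eq:sigma1}
\sigma_1\colon[i,a]\mapsto[i+1,\ a+x_{i+1}-x_i]
\end{equation}
is an automorphism of $\cM$. It rotates $F_x$ by one step, so $\cM$ is rotary.

In cases (C) and (O), $T$ preserves signs by \eqref{eq:T}. By Lemma~\ref{lem:cycles}, tracks defining the same face differ by a power of $T$, so each face has a well-defined sign. Direct the positive faces by increasing $i$ and the negative faces by decreasing $i$. Each edge lies on one face of each sign, so $\cM$ is orientable.
\end{proof}

\section{Chiral maps}

In case (C) a face visits all $mn$ vertices, so there is only one candidate for its reflection through a given vertex.

\begin{proposition}
\label{pro:chiral}
In case {\rm(C)} the map $\cM$ is chiral.
\end{proposition}

\begin{proof}
Suppose that $\cM$ is reflexible. Then some automorphism $\rho$ reflects the face $F_f$, where $f_i=i^2/2$. After composing with a rotation of this face, we may assume that $[i,f_i]\rho=[-i,f_i]$ for all $i\in\ZZ$. As $f$ has period dividing $n$, for every integer $k$ we get
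\[
[i,f_i-k]\rho=[i+kn,f_i]\rho=[-i-kn,f_i]=[-i,f_i+k].
\]
In other words, $[i,a]\rho=[-i,i^2-a]$. So $\rho$ fixes $[0,0]$ and sends the corner $\{[-1,0],[1,-1]\}$ to $\{[1,1],[-1,2]\}$. Now \eqref{eq:corner} gives $3=\pm1$ in $\ZZ_m$, which is impossible for odd $m\ge3$.
\end{proof}

\section{Reflexible maps}

\begin{proposition}
\label{pro:reflexible}
In cases {\rm(O)} and {\rm(N)} the map $\cM$ is reflexible. In case {\rm(N)} it is non-orientable.
\end{proposition}

\begin{proof}
The permutation $(i,a)\mapsto(-i,a)$ sends tracks to tracks, and in these two cases it conjugates $T$ to $T^{-1}$. It therefore induces an automorphism of $\cM$, which reflects $F_f$ because $f_{-i}=f_i$.

In case (N) the track $f$ is constant, so the rotation \eqref{eq:sigma1} of $F_f$ is $\sigma_1\colon[i,a]\mapsto[i+1,a]$. If the surface were orientable, all powers of $\sigma_1$ would preserve its orientation. But $[i,a]\sigma_1^n=[i+n,a]=[i,-a]$. Thus $\sigma_1^n$ fixes $[0,0]$ and its neighbour $[1,0]$, while moving its neighbour $[1,1]$. It therefore reflects the vertex figure at $[0,0]$ and reverses the orientation, a contradiction.
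\end{proof}

\section{Proof of the main theorem and final remarks}

\begin{proof}[Proof of Theorem~\ref{the:main}]
Propositions~\ref{pro:rotary}, \ref{pro:chiral} and~\ref{pro:reflexible} give three polytopal maps of the required kinds and types. Each has $mn$ vertices, $m^2n$ edges and $2m^2n/p$ faces. The Euler characteristic $\chi$ in cases (C), (O) and (N) is therefore
\[
2m-mn(m-1),\qquad 2m^2-mn(m-1),\qquad m^2-mn(m-1),
\]
respectively. The genus is $1-\chi/2$ in the first two cases and $2-\chi$ in the third, and these are the stated values.
\end{proof}

We end with two remarks on the hypothesis $4\nmid s$.

\begin{enumerate}
\item It plays no role in cases (C) and (O), so the two orientable maps exist for every $s\ge1$. For the chiral maps this was already shown in \cite{HPS}.

\item In case (N) it serves only to provide a $\lambda$ for which $h_{i+n}=-h_i$ on $H$ and $2-\lambda$ is invertible, so that $f$ can be the constant $(2-\lambda)^{-1}$. Any such $\lambda$ will do. For instance, suppose that $s\equiv4\pmod 8$ and that $\lambda^2=2$ in $\ZZ_m$. Then $(t^2-\lambda t+1)(t^2+\lambda t+1)=t^4+1$, whence $h_{i+4}=-h_i$ on $H$, and $(2-\lambda)(2+\lambda)=2$. The conclusion of Theorem~\ref{the:main} thus also holds when $s\equiv4\pmod8$ and $2$ is a square modulo $m$, for example for $C_{28}[7K_1]$.
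\end{enumerate}

\end{document}
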